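\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\TT}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\ov}{\overline}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Sym}{\operatorname{Sym}}
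\newcommand{\supp}{\operatorname{supp}}

\title[Symmetric powers of punctured spheres]{Homological mirror symmetry for
symmetric powers of punctured spheres via the toric squaring map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lekili and Polishchuk conjectured that the wrapped Fukaya category of the $n$th
symmetric power of a sphere with $n+k+1$ punctures, suitably graded, is
quasi-equivalent to the derived category of a certain union of toric varieties
$\ZZ_{n,k}$. They proved this for $n\le 2$. We give a short proof which works
for all $n$. The mirrors of the generating Lagrangians are direct summands of a
single sheaf, the push-forward of the structure sheaf under the toric squaring
map. All morphisms between them are obtained from one local calculation and one
vanishing lemma.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{A motivating example}

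The real locus of the pair of pants $\P^1\setminus\{0,1,\infty\}$ consists of
three arcs. Under mirror symmetry with the node $Z=\{X_1X_2=0\}\subset\A^2$, they
correspond to $\OO_Z$ and to the structure sheaves of the two branches (see
\cite{AAEKO}, and \cite{aurouxspec} for the analogous dictionary in higher
dimensions).

These three sheaves can be produced in one step. If
$F(X_1,X_2)=(X_1^2,X_2^2)$, then they are the summands of $F_*\OO_Z$ generated by
$1$, $X_1$ and $X_2$. The morphisms are equally visible. The chords making half a
turn around the first two punctures become multiplication by $X_1$ and by $X_2$.
The chords at the third puncture become the class of the extension
\[ 0\to F_*\OO_Z\to F_*\OO_{2Z}\to F_*\OO_Z\to 0, \]
whose middle term is an $\OO_Z$-module because $F^{-1}(Z)=2Z$. We will see that
this description extends to all symmetric powers of punctured spheres.

\subsection{Formulation of the main result}

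Fix $n,k\ge1$ and put $N=n+k$. Let $\Sigma$ be a sphere with punctures
$x_1,\ldots,x_{n+1},v_1,\ldots,v_k$, and let $V_{n,k}=\Sym^n(\Sigma)$, the
complement of $N+1$ generic hyperplanes in $\mathbb{C}P^n$. As in \cite{LPsq},
let $\eta_0$ be the grading structure for which the loops around the $x_i$ have
degree $0$ and those around the $v_j$ have degree $2$. Let $\Lambda$ be the stop
defined by one point on the boundary circle $x_{n+1}$. The mirror $\ZZ_{n,k}$
and its partial compactification $\ov\ZZ_{n,k}$ are recalled in
Sec.~\ref{toric-sec}.

\begin{thm}\label{main-thm}
For all $n,k\ge1$ and over any field $\kk$, there are quasi-equivalences of
$\Z$-graded pre-triangulated categories
\begin{align}
\WW(V_{n,k},\Lambda,\eta_0)&\simeq D^b\Coh(\ov\ZZ_{n,k}),\label{stop-eq}\\
\WW(V_{n,k},\eta_0)&\simeq D^b\Coh(\ZZ_{n,k}).\label{main-eq}
\end{align}
\end{thm}

For $n\le2$, the equivalence \eqref{main-eq} is the main theorem of Lekili and
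Polishchuk \cite[Thm.~1.2.2]{LPsq}, who also prove \eqref{stop-eq} in that range.
For general $n$ these are the first assertions of their Conjectures 1.2.1 and
1.4.1. We do not treat the multigraded Landau--Ginzburg and relative variants of
these conjectures.

We keep the plan of \cite{LPaus,LPpants,LPsq}, which is to match formal
generators in the presence of a stop and then to localize. Our symplectic input,
stated in Sec.~\ref{input-sec}, comes from \cite{auroux,aurouxicm,LPpants,GPS}
and is also the starting point of \cite{LPsq}. No result of \cite{LPsq} is used.
The simplification is in the two steps that take up most of that paper.
\begin{itemize}
\item In \cite{LPsq} the generators are several families of matrix
factorizations, and morphisms are computed case by case. Here they are summands
of $F_*\OO$, and all morphisms are monomials in $N$ commuting endomorphisms of
this sheaf. Thus there are no compositions to compute, and matrix factorizations
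are not needed.
\item In \cite{LPsq} the localizations are matched by constructing and comparing
resolutions on both sides. Here both kernels are characterized by the vanishing
of one idempotent.
\end{itemize}

Several ideas come from elsewhere. The use of toric Frobenius maps to find
generators on smooth toric varieties is due to Bondal \cite{Bondal}; see also
\cite{Thomsen}. Our vanishing lemma rests on the contractibility of tropically
convex sets, due to Develin and Sturmfels \cite{DS}. The algebra $B$ below is one
of the bordered algebras of Ozsv\'ath and Szab\'o \cite{OS}. Its description by
faces is a form of its identification with a hypertoric convolution algebra
\cite{LLM}; see \cite{LLLM} for Fukaya categories of more general arrangements.
A different approach to very affine varieties uses skeleta and microlocal sheaves
\cite{GS}. In this way Morimura, Sibilla and Zhou \cite{MSZ} treat complete
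intersections in tori, by gluing $2$-periodic equivalences for products of pairs
of pants. We need no such gluing.

\subsection{Description of the toric variety}\label{toric-sec}

Let $H$ be the lattice with basis $x_1,\ldots,x_n$, $v_1,\ldots,v_k$, let $\TT$
be the torus with character lattice $H$, and let $X_i,V_j$ be the corresponding
characters. Denote the dual basis by $x_i^*,v_j^*$, and put
$x_{n+1}^*=v_{k+1}^*=0$. Consider the set of \emph{cells}
\[ G=\bigl([1,n+1]\times[1,k+1]\bigr)\setminus\{(n+1,k+1)\}, \]
ordered componentwise. The cell $(i,j)$ lies in row $i$ and column $j$. To each
chain $\sigma\subset G$ attach the cone spanned by the vectors $x_i^*+v_j^*$,
$(i,j)\in\sigma$.

These cones form a smooth fan subdividing the positive orthant. Indeed, a maximal
chain is a lattice path from $(1,1)$ to $(n+1,k+1)$ with its last point omitted.
Label the step leaving row $i$ by $x_1+\cdots+x_i$, and the step leaving column
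$j$ by $v_1+\cdots+v_j$. The labels $g_1,\ldots,g_N$ along the path are an
arbitrary shuffle of these two sequences of partial sums. The vector of a cell of
the path equals $0$ on the labels before it and $1$ on the labels after it. Hence
these vectors are dual to the basis
\begin{equation}\label{basis-eq}
g_1,\ g_2-g_1,\ \ldots,\ g_N-g_{N-1}
\end{equation}
of $H$. So our maximal cones $\{0\le g_1\le\cdots\le g_N\}$ are the chambers cut
out in the orthant by the hyperplanes $x_1+\cdots+x_i=v_1+\cdots+v_j$.

Let $\ov\YY$ be the toric variety of this fan. A maximal chain $\sigma$ gives a
chart $\UU_\sigma\simeq\A^N$ with coordinates $z_p$, $p\in\sigma$. On this chart
$X_i$ is the product of the coordinates in row $i$, and $V_j$ is the product of
those in column $j$. In particular, $(V_1,\ldots,V_k):\ov\YY\to\A^k$ is flat. The
\emph{zero set} of a point is the chain of cells whose coordinates vanish at it;
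it determines the $\TT$-orbit of the point. Let $\YY\subset\ov\YY$ be the open
set of points whose zero set avoids column $k+1$, and put
\[ \ov\ZZ=\{V_1=\cdots=V_k=0\}\subset\ov\YY,\qquad \ZZ=\ov\ZZ\cap\YY,\qquad
D=\ov\ZZ\setminus\ZZ. \]

The charts of $\YY$ correspond to the shuffles ending with $v_1+\cdots+v_k$. For
these, \eqref{basis-eq} is the set $S_\phi$ used to define $\YY_{n,k}$ in
\cite[Sec.~1.3]{LPsq}, once the $v_j$ are numbered in the opposite order; the
function $\phi$ records the positions of the sums $x_1+\cdots+x_i$ in the
shuffle. Thus $\YY=\YY_{n,k}$ and $\ZZ=\ZZ_{n,k}$. Likewise $\ov\YY$ is the toric
divisor of the cell $(n+1,k+1)$ in $\YY_{n,k+1}$, and $\ov\ZZ=\ov\ZZ_{n,k}$.

\medskip
\noindent{\it Conventions}. Categories are split-closed, and ``generate'' allows
direct summands. Modules are right modules. The support $\supp(w)$ of a vector is
the set of its nonzero coordinates.

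\section{Preliminaries}

\subsection{Weights and formality}

We call a dg-algebra or a dg-module \emph{weighted} if it has an additional
$\Z^N$-grading, preserved by the differential and additive under products. Put
\[ \ell(w)=w_{n+1}+\cdots+w_N \qquad (w\in\Z^N). \]
A weighted algebra with zero differential is \emph{pure} if its part of weight $w$
lies in degree $\ell(w)$. We use the familiar truncation argument by which purity
implies formality.

\begin{lem}\label{pure-lem}
Let $B$ be a pure Noetherian algebra.

\noindent (i) A weighted dg-algebra $\EE$ with cohomology $B$ is connected to $B$
by weighted quasi-isomorphisms.

\noindent (ii) If the cohomology of a weighted dg-module $M$ over $B$ is generated
by one homogeneous class, then $M\simeq H^*(M)$.

\noindent (iii) Let $e\in B$ be an idempotent of weight $0$ such that
$\ov B=B/BeB$ is perfect over $B$. Then every perfect weighted dg-module $M$ with
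$H^*(M)e=0$ lies in the subcategory generated by $\ov B$.
\end{lem}

\begin{proof}
For (i), use $\EE\hookleftarrow\bigoplus_w\tau_{\le\ell(w)}\EE_w\to B$. Similarly,
$M$ is filtered by the dg-submodules $\bigoplus_w\tau_{\le\ell(w)+i}M_w$, $i\in\Z$.
The subquotients are quasi-isomorphic to the modules
$H_{(i)}=\bigoplus_wH^{\ell(w)+i}(M_w)$, whose direct sum is $H^*(M)$. In case
(ii) at most one of them is nonzero.

In case (iii), $H^*(M)$ is finitely generated, so only finitely many $H_{(i)}$
are nonzero. Each is a $\ov B$-module, so $M$ lies in the localizing subcategory
generated by $\ov B$. Finally, a compact object in the localizing subcategory
generated by a compact object lies in the thick subcategory generated by it
\cite[Lem.~2.2]{Neeman}.
\end{proof}

\subsection{Generation}

For a closed subset $W\subset\ov\ZZ$, let $\DD_W\subset D^b\Coh(\ov\ZZ)$ consist of
the complexes with cohomology supported on $W$. Recall that
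$D^b\Coh(\ov\ZZ)/\DD_W\simeq D^b\Coh(\ov\ZZ\setminus W)$.

\begin{lem}\label{gen-lem}
Let $W'\subset W$ be closed subsets such that the reduced scheme $W\setminus W'$
is smooth and affine. Let $P$ be a coherent sheaf whose restriction to
$\ov\ZZ\setminus W'$ is a line bundle on $W\setminus W'$. Then $P$ and $\DD_{W'}$
generate $\DD_W$.
\end{lem}

\begin{proof}
We may remove $W'$. A coherent sheaf supported on $W$ is then an iterated
extension of $\OO_W$-modules, and any line bundle generates the derived category
of a smooth affine variety.
\end{proof}

\section{A-side}

\subsection{Fukaya categories}\label{input-sec}

Number the punctures $x_{n+1},x_n,\ldots,x_1,v_1,\ldots,v_k$ by $0,1,\ldots,N$, in
this order. Draw $\Sigma$ as a disk with outer boundary $0$ and with \emph{holes}
$1,\ldots,N$ along a line. For $s\in[0,N-1]$ let $L_s$ be the segment of this line
from $s$ to $s+1$, and let $T$ be a small arc around the stop. For a set of arcs
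$S\subset[0,N-1]$ put $L_S=\prod_{s\in S}L_s$. Unless stated otherwise, $|S|=n$.
We use the following three known results.

\medskip\noindent
{\bf (A1)} (\cite{auroux,aurouxicm}, in the form given in
\cite[Sec.~2]{LPpants}.) The $L_S$ generate $\WW(V_{n,k},\Lambda,\eta_0)$. The
products of $n$ distinct arcs among $T,L_0,\ldots,L_{N-1}$ form a dg-category whose
morphisms have a basis of \emph{strand diagrams}. A diagram is a bijection between
the factors, together with a strand for each matched pair. A strand is either an
identity (a constant strand) or a boundary chord avoiding the stop. The
differential resolves crossings of strands along a boundary circle, and the
product concatenates strands. Impossible concatenations and double crossings give
zero.

\medskip
For a set of arcs $R$ of any size, let $A(R)$ be the tensor product, over the
maximal intervals $[i,j]\subset R$, of the rings
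\[ \kk[u_i,\ldots,u_{j+1}]/(u_i\cdots u_{j+1})\ \text{ if } i>0,\qquad
\kk[u_1,\ldots,u_{j+1}]\ \text{ if } i=0. \]
Call $S$ and $S'$ \emph{close} if some bijection $S\to S'$, or equivalently the
increasing one, moves each element by at most $1$. In this case let $S_0\subset S$
be the set of arcs fixed by the increasing bijection, and let $C=C(S,S')$ be the
set of holes crossed by the other arcs.

\medskip\noindent
{\bf (A2)} (\cite[Sec.~3, Thm.~3.2.5]{LPpants}.\footnote{That paper has a second
stop and one more arc $L_N$. Omitting both does not change the strand diagrams
between our $L_S$.}) The space $\Hom^*(L_S,L_{S'})$ vanishes unless $S$ and $S'$
are close, and then
\[ \Hom^*(L_S,L_{S'})=\bigl(A(S_0)\otimes\kk[u_t:t\in C]\bigr)\cdot f_{S,S'}. \]
Composition is $\kk[u_1,\ldots,u_N]$-bilinear, with absent variables acting by
zero, and
\[ f_{S',S''}f_{S,S'}=\prod_{t\in C(S,S')\cap C(S',S'')}u_t\cdot f_{S,S''}, \]
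where $f_{S,S''}=0$ if $S$ and $S''$ are not close. The class $f_{S,S'}$ is
represented by the diagram with half a turn at each hole of $C$ and constant
strands on $S_0$. The class $u_t$ is represented, up to signs, by the sum of the
diagrams whose only nonconstant strand makes one full turn at $t$. Up to shifts of
the $L_S$, a grading of this algebra making these generators homogeneous is
determined by the degrees of the $u_t$.

\medskip\noindent
{\bf (A3)} (Stop removal \cite{GPS}, as applied in \cite{LPpants}.) The category
$\WW(V_{n,k},\eta_0)$ is the split closure of the quotient of
$\WW(V_{n,k},\Lambda,\eta_0)$ by the objects $T\times L_R$, where
$R\subset[0,N-1]$ and $|R|=n-1$.

\subsection{The endomorphism algebra of the generators}

Give a diagram the weight $w$, where $w_t$ is the total number of half-turns at
the hole $t$. This makes the dg-category in (A1) weighted.

Call a set of holes $E$ a \emph{face} of $S$ if its elements can be matched with
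distinct adjacent arcs of $S$. We will often use the following observation: in a
path, the vertices other than a chosen root can be matched with the edges, by
pointing towards the root. It shows that a monomial is nonzero in $A(R)$ exactly
when its support is a face of $R$. Put
\[ h_S(t)=\#\{s\in S: s\ge t\}-\max(n-t,0)\qquad(0\le t\le N). \]
Since $h_S(0)=0$, we view $h_S$ as an element of $\Z^N$. Its class modulo $2$
determines $S$.

\begin{prop}\label{A-prop}
The algebra $B=\bigoplus_{S,S'}\Hom^*(L_S,L_{S'})$ has a basis of elements
$y^we_S\in\Hom^*(L_S,L_{S'})$ of weight $w$, where
\[ w\in\Z_{\ge0}^N,\qquad w\equiv h_{S'}-h_S \pmod 2,\qquad
\supp(w)\text{ is a face of }S. \]
The product $y^{w'}e_{S'}\cdot y^we_S$ is $y^{w+w'}e_S$ if $\supp(w+w')$ is a face
of $S$, and is zero otherwise. The $L_S$ can be graded so that $B$ is pure.
\end{prop}

\begin{proof}
Suppose that $S$ and $S'$ are close. Then $h_{S'}-h_S$ is congruent to the
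indicator vector $1_C$. Write $y^we_S=u^\mu f_{S,S'}$ for $w=2\mu+1_C$. By (A2),
this element is nonzero exactly when $\supp(w)\setminus C$ is a face of $S_0$. The
arcs of $S$ adjacent to $C$ are those of $S\setminus S_0$, and they are matched
bijectively with the holes they cross. So the condition is equivalent to
$\supp(w)$ being a face of $S$.

For arbitrary $S,S'$, suppose that the holes where $h_{S'}-h_S$ is odd form a face
of $S$. Move each matched arc across its hole. We get a multiset of $n$ arcs whose
function $h$ is congruent to $h_{S'}$. Every element of $S'$ then occurs in it
with odd multiplicity, so it equals $S'$. Hence $S$ and $S'$ are close, and we
have listed no extra basis elements.

The product rule is that of (A2). Finally, $\deg(y^we_S)=\ell(w)$ is a grading in
which the $u_t$ have the degrees prescribed by $\eta_0$.
\end{proof}

The algebra $B$ is finite over $\kk[u_1,\ldots,u_N]$, hence Noetherian. By (A1)
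and Lemma \ref{pure-lem}(i),
\begin{equation}\label{A-eq}
\WW(V_{n,k},\Lambda,\eta_0)\simeq\Perf(B).
\end{equation}

\subsection{Localization}

Put $e=\sum_{S\not\ni0}e_S$ and $\ov B=B/BeB$.

\begin{prop}\label{A-loc-prop}
The module $\ov B$ is perfect. Under \eqref{A-eq} it generates the same
subcategory as the objects $T\times L_R$.
\end{prop}

\begin{proof}
The object $T\times L_R$ gives a perfect weighted module $M_R$. There is just one
chord $c$ from the arcs $L_s$ to $T$, and it starts on $L_0$. Hence $H^*(M_R)e=0$.
By Lemma \ref{pure-lem}(ii) and (iii), it suffices to show that
$H^*(M_R)\simeq e_S\ov B$, up to shift, when $0\notin R$ and $S=R\cup\{0\}$.

Consider the map $\gamma:e_SB\to H^*(M_R)$ given by composition with
$c\otimes\mathrm{id}$. Let $0\in S'$. In a diagram from $L_{S'}$ to $T\times L_R$,
the chord $c$ is the only strand on the outer boundary. Thus
$\hom(L_{S'},T\times L_R)=c\otimes\hom(L_{S'\setminus0},L_R)$ as complexes. In
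these terms $\gamma$ deletes the constant strand on $L_0$, and kills the diagrams
without such a strand. This operation is multiplicative and preserves the
representatives of the $u_t$ and $f$ in (A2), up to sign. By (A2) for $n-1$ arcs,
$\gamma$ is therefore surjective. Its kernel is spanned by the basis elements
$y^we_{S'}$ for which either $0\notin S'$ or $\supp(w)$ is not a face of
$S'\setminus0$.

This kernel contains $e_SBeB$, since $H^*(M_R)e=0$. Conversely, suppose that
$\supp(w)$ is a face of $S'$ but not of $S'\setminus0$. Let $t\le n<N$ be the least
nonnegative integer not in $S'$. Then $[1,t]\subset\supp(w)$, as otherwise we could
avoid using $L_0$ by rooting the path $[1,t]$ at a hole outside $\supp(w)$. Now
$\supp(w)$ is also a face of $S''=(S'\setminus0)\cup\{t\}$: match each hole
$s\le t$ with $L_s$. Hence $y^we_{S'}$ factors through $f_{S',S''}$, and so it
lies in $BeB$.
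\end{proof}

\section{B-side}

\subsection{The generating sheaves}

Let $F:\ov\YY\to\ov\YY$ be the finite $\kk$-morphism which squares every
coordinate $z_p$. It preserves $\ov\ZZ$, and we put $\FF=F_*\OO_{\ov\ZZ}$. Sorting
monomials by their class in $H/2H$ decomposes $\FF$ into a direct sum of
$\OO_{\ov\ZZ}$-modules. Given $S$, write $a_i=h_S(x_i)$ and $b_j=h_S(v_j)$, and
define
\[ P_S=\text{the summand of $\FF$ of class }\
\textstyle\sum_{i=1}^n a_ix_i+\sum_{j=1}^k b_jv_j. \]
For example, if $n=1$, then $\ov\ZZ$ is a chain consisting of an affine line and
$k$ projective lines. The sheaves $P_S$ are then $\OO_{\ov\ZZ}$, $\OO_{\A^1}$, and
$\OO_{\P^1}(-1)$ for each projective line but the last.

Put $v_0=x_1$, $b_0=a_1$ and $b_{k+1}=0$. By the definition of $h_S$, both
sequences $a$ and $b$ decrease by $0$ or $1$ at each step, $a_{n+1}=b_k=0$, and
\begin{equation}\label{steps-eq}
x_ix_{i+1}\in S\iff a_i=a_{i+1},\qquad v_{j-1}v_j\in S\iff b_{j-1}\ne b_j,
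\end{equation}
where we name arcs by their ends. Call a cell $(i,j)$ \emph{even} or \emph{odd}
according to the parity of $a_i-b_j$. On a chart, $P_S$ is generated by the
product of the coordinates at odd cells. Its annihilator is generated by the
products of the coordinates at even cells in each of the columns $1,\ldots,k$. Call
a chain \emph{admissible} if it has an even cell in each of these columns. Then
$P_S$ is a line bundle on the reduced subscheme of points with admissible zero set.

\begin{lem}\label{chain-lem}
(i) Let $(i,j)$ be a cell of an admissible chain. If it is even, then $a_i=b_j$.
If it is odd, then $j\le k$ and $a_i=b_{j'}\ne b_j$ for some $j'=j\pm1\in[0,k]$.

\noindent (ii) A set of holes $E$ is a face of $S$ if and only if there is an
admissible chain which avoids the rows $i$ with $x_i\in E$ and has an odd cell in
each column $j\ge1$ with $v_j\in E$.
\end{lem}

\begin{proof}
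(i) Choose any even cells $(i_j,j)$ of the chain, for $1\le j\le k$. The numbers
$a_{i_j}-b_j$ are even and increase by at most $1$ at each step, so they are
nonincreasing. The first is at most $1$ and the last is at least $0$, so all of
them vanish. Now compare an arbitrary cell $(i,j)$ of the chain with the chosen
cells in the neighbouring columns. We get $b_{j+1}\le a_i\le b_{j-1}$ if $j\le k$,
and $a_i=0$ if $j=k+1$. This proves (i).

(ii) By \eqref{steps-eq}, each level set of $a$ is a path formed by arcs of $S$.
The numbers $b_1,\ldots,b_k$ run through all the levels, except for the level of
$x_1$ when $x_1v_1\in S$.

Suppose that a chain is given. For each $j\ge1$ with $v_j\in E$, choose an odd cell
in column $j$ and match $v_j$ with the arc $v_jv_{j'}\in S$ provided by (i). If an
arc $v_{j-1}v_j$ were used twice, the chain would contain cells $(i,j)$ and
$(i',j-1)$ with $a_i=b_{j-1}>b_j=a_{i'}$, and these are incomparable. Next, root
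each level set at a row of the chain, and match its other vertices with its arcs.
The roots are not in $E$. The only level set which may miss the chain is that of
$x_1$. If it does, then $x_1v_1$ is an unused arc of $S$, and we root at $v_1$
instead.

Conversely, suppose that a matching is given. For each level $m$ choose, if
possible, a row $i(m)$ of this level with $x_{i(m)}\notin E$. Since a path has
fewer edges than vertices, this can fail only for the level of $x_1$, and only when
$x_1$ is matched with $x_1v_1$. In each column $j\le k$ take the even cell
$(i(b_j),j)$. If $v_j$ is matched with $v_jv_{j'}$, take also the odd cell
$(i(b_{j'}),j)$. These cells form a chain because no arc is used twice.
\end{proof}

\subsection{A vanishing lemma}

\begin{lem}\label{van-lem}
For each column $j\le k$, fix one or more subsets of that column. Let
$W\subset\ov\ZZ$ be the reduced subscheme of points whose zero set meets all these
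subsets. Then $H^{>0}(W,\OO)=0$, and the monomials in $X_1,\ldots,X_n$ which are
not identically zero on $W$ form a basis of $H^0(W,\OO)$.
\end{lem}

\begin{proof}
Let $\tau_1,\ldots,\tau_r$ be the chains in the first $k$ columns which meet all
the given subsets. Then $W$ is the union of the orbit closures $Y_{\tau_s}$, and
there is an exact sequence
\[ 0\to\OO_W\to\bigoplus_s\OO_{Y_{\tau_s}}\to
\bigoplus_{s<s'}\OO_{Y_{\tau_s}\cap Y_{\tau_{s'}}}\to\cdots. \]
Indeed, on a chart each monomial contributes the augmented cochain complex of a
simplex. An intersection of several $Y_{\tau_s}$ is $Y_\tau$ if the union $\tau$ of
these $\tau_s$ is a chain, and is empty otherwise. The fan of $Y_\tau$ has convex
support, namely the image of the orthant. Hence $H^{>0}(Y_\tau,\OO)=0$
\cite[Sec.~3.5]{Fulton}, and $H^0(Y_\tau,\OO)$ is spanned by the characters which
are nonnegative on the orthant and vanish on the cone of $\tau$. These are the
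monomials in those $X_i$ whose rows do not meet $\tau$.

Fix a monomial $X^\mu$ and put $I=[1,n+1]\setminus\supp(\mu)$. We see that $X^\mu$
contributes to $H^*(W,\OO)$ the cohomology of a simplicial complex $K$. Its
simplices are the collections of chains $\tau_s$ whose union is a chain in
$I\times[1,k]$. The complex $K$ is empty exactly when $X^\mu$ vanishes on $W$. We
must show that it is contractible otherwise.

For $q\in\R^I$ put
\[ \sigma(q)=\{(i,j)\in I\times[1,k] : q_i-ij\le q_{i'}-i'j\text{ for all }i'\in I\}. \]
This is a chain: adding the inequalities for two of its cells gives
$(i-i')(j-j')\ge0$. Every maximal chain in $I\times[1,k]$ has this form: take $q$
to be the convex function whose slope between two consecutive rows is the number
of the column in which the chain passes from one to the other. Therefore $K$ is
the nerve of the convex polyhedra $\{q:\tau_s\subset\sigma(q)\}$, and is homotopy
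equivalent to their union
\[ \Pi=\{q:\sigma(q)\text{ meets all the given subsets}\}. \]

The set $\Pi$ is stable under adding a constant to all coordinates. It is also
stable under the componentwise minimum, because each column of $\sigma(\min(q,q'))$
contains the corresponding column of $\sigma(q)$ or of $\sigma(q')$. Thus $\Pi$ is
tropically convex in the sense of \cite{DS}. For fixed $q'\in\Pi$, the homotopy
\[ (q,t)\mapsto\min\bigl(q+t\|q-q'\|_\infty,\ q'+(1-t)\|q-q'\|_\infty\bigr),
\qquad 0\le t\le1, \]
contracts $\Pi$ to $q'$.
\end{proof}

\subsection{Computation of morphisms}

Since $F^*V_j=V_j^2$ and $\ov\YY$ is flat over $\A^k$, we have an exact functor
\[ M\mapsto F_*\bigl(\OO_{\ov\YY}\otimes_{\kk[V_1,\ldots,V_k]}M\bigr) \]
from modules over $\bigotimes_j\kk[V_j]/(V_j^2)$ to $\OO_{\ov\ZZ}$-modules. It sends
$\kk$ to $\FF$. Let $\xi_j\in\Ext^1(\FF,\FF)$ be the image of the class of the
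extension $\kk[V_j]/(V_j^2)$ of $\kk$ by $\kk$. Distinct $\xi_j$ anticommute, as
they come from different tensor factors. They commute with multiplication by $X_i$
on $\OO_{\ov\YY}$, which is an endomorphism of the functor.

Let $\TT$ act on $\ov\ZZ$ through $t\mapsto t^2$. Then $\FF$ and its summands are
equivariant, and $X_i$ and $\xi_j$ have weights $x_i$ and $-v_j$. We identify $H$
with $\Z^N$ by the basis $x_n,\ldots,x_1,-v_1,\ldots,-v_k$. Let $\varepsilon_j$ act
on each summand of $\FF$ by $-1$ if the coefficient of $v_j$ in its class is odd,
and by $1$ otherwise. It anticommutes with $\xi_j$, and commutes with the other
$\xi$'s and with the $X_i$. Hence the elements
\[ y_{x_i}=X_i,\qquad y_{v_j}=\xi_j\,\varepsilon_1\cdots\varepsilon_{j-1} \]
of $\Ext^*(\FF,\FF)$, one for each hole, commute with each other. The monomial
$y^w$ has weight $w$ and degree $\ell(w)$. Let $\iota_S:P_S\to\FF$ be the inclusion.

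\begin{prop}\label{B-prop}
The classes $y^w\iota_S$ for which $\supp(w)$ is a face of $S$ form a basis of
$\Ext^*(P_S,\FF)$. All the other classes $y^w\iota_S$ are zero.
\end{prop}

\begin{proof}
For $d\in\Z_{\ge0}^k$, let $W_d$ be the reduced subscheme of points whose zero set
is admissible and has an odd cell in each column $j$ with $d_j>0$. The sheaf of
rings $\FF$ acts on $\uExt^*(P_S,\FF)$. We claim that the maps
$g\mapsto g\,\xi^d\iota_S$ induce an isomorphism
\begin{equation}\label{local-eq}
\bigoplus_{d}F_*\OO_{W_d}\xrightarrow{\ \sim\ }\uExt^*(P_S,\FF).
\end{equation}

We check this on a chart $\UU_\sigma$. If $\sigma$ is not admissible, both sides
vanish. Otherwise everything is a tensor product over the columns, and by the
K\"unneth formula we may treat one column at a time. In column $k+1$ all cells of
$\sigma$ are even, by Lemma \ref{chain-lem}(i). The corresponding factor of $P_S$
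is freely generated by $1$, and the claim is clear for this factor.

In a column $j\le k$, with coordinates $z$, write $V_j=\alpha\beta$, where $\alpha$
and $\beta$ are the products of the coordinates at even and at odd cells. We work
over the ring $A=\kk[z^2]/(\alpha^2\beta^2)$. The factor of $\FF$ is
$\Phi=\kk[z]/(\alpha\beta)$, and that of $P_S$ is its summand generated by $\beta$.
The class $\xi_j$ is that of $0\to\Phi\to Q\to\Phi\to0$, where
$Q=\kk[z]/(\alpha^2\beta^2)$ is free over $A$. Splicing gives a free resolution
\[ \cdots\xrightarrow{\alpha\beta}Q\xrightarrow{\alpha\beta}Q\to\Phi, \]
in which $\pm\xi_j^m$ is represented by the projection of the $m$th term to $\Phi$.
The summand $\cdots\to A\beta\to A\alpha\to A\beta$ resolves the factor of $P_S$.
Applying $\Hom_A(-,\Phi)$ to this summand gives the complex
\[ \Phi\xrightarrow{\alpha^2}\Phi\xrightarrow{\beta^2}\Phi
\xrightarrow{\alpha^2}\cdots, \]
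in which $\pm\xi_j^m\iota_S$ becomes $\beta$ for even $m$ and $\alpha$ for odd $m$.
The kernels of $\alpha^2$ and $\beta^2$ are $\beta\Phi\simeq\kk[z]/(\alpha)$ and
$\alpha\Phi\simeq\kk[z]/(\beta)$. So the $m$th cohomology is generated over $\Phi$
by $\xi_j^m\iota_S$, and equals $\kk[z]/(\alpha)$ for $m=0$ and
$\kk[z]/(\alpha,\beta)$ for $m>0$. This proves \eqref{local-eq}.

By Lemma \ref{van-lem}, the sheaves in \eqref{local-eq} have no higher cohomology.
Hence $\Ext^*(P_S,\FF)$ is the space of their global sections. By the same lemma,
the classes $X^\mu\xi^d\iota_S$ with $X^\mu|_{W_d}\ne0$ form a basis of it, and the
other such classes vanish. Now $X^\mu|_{W_d}\ne0$ means that the zero set of some
point of $W_d$ avoids the rows in $\supp(\mu)$. It remains to apply Lemma
\ref{chain-lem}(ii).
\end{proof}

\subsection{Generation by the sheaves $P_S$}

Let $\ZZ'\subset\ov\ZZ$ be the closed set of points whose zero set contains the cell
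$(n+1,k)$.

\begin{prop}\label{gen-prop}
The sheaves $P_S$ generate $D^b\Coh(\ov\ZZ)$. Those with $0\notin S$ generate
$\DD_{\ZZ'}$.
\end{prop}

\begin{proof}
For a nondecreasing function $\lambda:[1,k]\to[1,n+1]$, let $Z_\lambda$ be the set
of points whose zero set has $(\lambda_j,j)$ as its last cell in column $j$, for
every $j\le k$. These sets partition $\ov\ZZ$. Put $\lambda_0=1$ and
$\lambda_{k+1}=n+1$. Then $Z_\lambda$ lies in the chart of the maximal chain
$\{(i,j)\in G:\lambda_{j-1}\le i\le\lambda_j\}$, and is cut out there by the $k$
coordinates at the cells $(\lambda_j,j)$. Thus $Z_\lambda\simeq\A^n$. Its closure
lies in $\bigcup_{\lambda'\ge\lambda}Z_{\lambda'}$.

Let $a_i$ be the number of distinct values of $\lambda$ on $[1,k]$ which exceed $i$,
and let $b_j=a_{\lambda_j}$. By \eqref{steps-eq}, these sequences come from a set
$S$ of $(n-a_1)+b_0=n$ arcs. We have $0\notin S$ exactly when $\lambda_k=n+1$, and
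$\lambda_j$ is the first row with $a_i=b_j$. By Lemma \ref{chain-lem}(i),
\[ Z_\lambda\subset\supp P_S\subset\bigcup_{\lambda'\ge\lambda}Z_{\lambda'}. \]
Now add the strata one at a time, larger $\lambda$ first, and apply Lemma
\ref{gen-lem}. We may begin with the strata having $\lambda_k=n+1$, whose union is
$\ZZ'$. Since $\lambda\mapsto S$ is an injection between sets with $\binom Nn$
elements, every $S$ occurs, and both assertions follow.
\end{proof}

\section{Matching the A-side with the B-side}

\subsection{The equivalence with one stop}

Let $P=\bigoplus_SP_S$. The class $y^w\iota_S$ takes values in $P_{S'}$ when
$w\equiv h_{S'}-h_S\pmod2$, and in another summand of $\FF$ otherwise. So
Propositions \ref{A-prop} and \ref{B-prop} show that $y^we_S\mapsto y^w\iota_S$ is
an isomorphism of weighted algebras $B\simeq\Ext^*(P,P)$.

Since $P$ is coherent and $\TT$-equivariant, its dg-algebra of endomorphisms has a
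weighted model. This model is the direct sum, over $w\in H$, of the equivariant
derived morphism complexes from $P\otimes w$ to $P$. By Lemma \ref{pure-lem}(i) and
Proposition \ref{gen-prop},
\begin{equation}\label{B-eq}
D^b\Coh(\ov\ZZ)\simeq\Perf(B).
\end{equation}
Together with \eqref{A-eq}, this proves \eqref{stop-eq}.

Under \eqref{B-eq}, equivariant complexes give weighted modules. Conversely, every
perfect weighted module $M$ comes from an equivariant complex. Indeed,
weight-preserving morphisms form a natural direct summand of all morphisms, so $M$
is compact among weighted modules. It is therefore generated by the weight shifts
of $B$, and these correspond to the equivariant sheaves $P\otimes w$.

\subsection{Matching the localizations}

We have $D^b\Coh(\ZZ)\simeq D^b\Coh(\ov\ZZ)/\DD_D$, and this category is
split-closed. By (A3) and Proposition \ref{A-loc-prop}, to prove \eqref{main-eq} it
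remains to show that \eqref{B-eq} identifies $\DD_D$ with the subcategory generated
by $\ov B$.

By Lemma \ref{gen-lem}, $\DD_D$ is generated by the structure sheaves of the orbit
closures in $D$. These give perfect weighted modules $M$. The cell $(n+1,k)$ is
incomparable with every cell of column $k+1$, so $D\cap\ZZ'=\emptyset$. Since the
$P_S$ with $0\notin S$ are supported on $\ZZ'$, we get $H^*(M)e=0$. By Lemma
\ref{pure-lem}(iii), $M$ lies in the subcategory generated by $\ov B$.

Conversely, $\ov B$ comes from an equivariant complex $\mathcal M$, and
$\ov Be=0$ says that $\Ext^*(P_S,\mathcal M)=0$ whenever $0\notin S$. By Proposition
\ref{gen-prop}, $\Ext^*(\OO_z,\mathcal M)=0$ for all closed points $z\in\ZZ'$. Thus
the support of $\mathcal M$ is a closed $\TT$-invariant set disjoint from $\ZZ'$.
But the closure of every orbit in $\ZZ$ meets $\ZZ'$, because the cell $(n+1,k)$ can
be added to any chain in the first $k$ columns. Hence $\mathcal M$ is supported on
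$D$. This completes the proof of Theorem \ref{main-thm}. \qed

\end{document}
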